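# Local limit laws and local times for a tagged particle in single-file diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a local limit theorem for the tagged particle in the one-dimensional nearest-neighbour symmetric exclusion process. We also show that its occupation times converge, uniformly in space and time, to the local time of fractional Brownian motion with Hurst index $1/4$. Additive functionals of its position have order $T^{3/4}$, $T^{1/2}$ or $T^{3/8}$, and we identify the limit in each case. The underlying estimates also hold for exclusion processes with speed change that are reversible with respect to Bernoulli measures.

## 1. Introduction

Let $X_t$ be the position of a tagged particle in the nearest-neighbour symmetric exclusion process on $\mathbb Z$. It starts at the origin, and the other sites are occupied independently with probability $\rho\in(0,1)$. Since particles cannot pass one another, the motion is subdiffusive:

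$$T^{-1/4}X_{Tt}\rightsquigarrow \sigma B(t),\qquad \sigma^2=\sqrt{2/\pi}\,(1-\rho)/\rho, \tag{1.1}$$

where $B$ is a standard fractional Brownian motion with Hurst index $1/4$. The one-time limit is due to Arratia (1983). The functional limit, conjectured in Spohn (1991), was established by Peligrad and Sethuraman (2008). Later work has produced large deviation principles [Sethuraman and Varadhan (2013)] and an exact formula for the law of $X_t$ [Imamura, Mallick and Sasamoto (2021)].

The convergence (1.1) resolves space only on the scale $T^{1/4}$. It does not determine the chance of finding the particle at a given site, the time it spends there, or the number of its returns. Occupation statistics of a tracer are natural observables of a single file, and Lapolla and Godec (2018) computed their fluctuations and correlations for finite systems. To our knowledge, their limit laws in the infinite system have remained open.

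Such laws are classical for random walks [Borodin and Ibragimov (1995)] and for Harris recurrent processes [Höpfner and Löcherbach (2003)]. Fractional local times have been obtained as limits for sums of linear processes, by Jeganathan (2004) and, uniformly in space, by Duffy (2016). These proofs use regeneration, or a factorization of characteristic functions over independent innovations. Neither is available here. The environment is infinite, and given the past the particle may be jammed for an arbitrarily long time.

The purpose of this paper is to determine the behaviour of $X$ at the scale of the lattice. We prove that $t^{1/4}\mathbb P\{X_t=x\}$ and its first two rescaled differences have Gaussian asymptotics, and that

$$T^{-3/4}\int_0^{Tt}\mathbf 1\{X_s=\lfloor T^{1/4}a\rfloor\}\,ds\rightsquigarrow \mathcal L(a,t) \tag{1.2}$$

uniformly over $(a,t)\in\mathbb R\times[0,1]$, where $\mathcal L$ is the local time of $\sigma B$. We then find the limits of the functionals whose leading term in (1.2) cancels. All of this rests on the estimate

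$$\int_0^\infty \mathbb E e^{i\xi X_t}\,dt\le C\xi^{-4},\qquad 0<|\xi|\le\pi, \tag{1.3}$$

which is of the correct order and requires no exact solvability.

Section 2 describes the model, and Section 3 states the results. Section 4 outlines the proofs and gives the auxiliary estimates. Section 5 applies the results to returns to the origin. The theorems are proved in Sections 6 and 7, and the auxiliary estimates in Section 8.

### 1.1. Notation

Weak convergence is denoted by $\rightsquigarrow$. We write $\hat f(\xi)$ for $\sum_x f(x)e^{i\xi x}$ or $\int f(x)e^{i\xi x}dx$, as appropriate. The forward difference in $x$ is $Df(x)=f(x+1)-f(x)$. The Sobolev space $\mathcal H^\beta$ has squared norm $\int(1+u^2)^\beta|\hat f(u)|^2du$. The positive constants $c,C$ may change from line to line, and never depend on $T$, $t$, $x$ or $\xi$.

## 2. Model and assumptions

For $\eta\in\{0,1\}^{\mathbb Z}$, let $\tau_z\eta=\eta(\cdot+z)$, and let $\eta^{z,z+1}$ be $\eta$ with its values at $z$ and $z+1$ exchanged.

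**Assumption 1.** (i) The exchange $\eta\to\eta^{z,z+1}$ occurs at rate $r(\tau_z\eta)$. The function $r$ is strictly positive, depends on finitely many coordinates, and does not depend on $\eta(0)$ or $\eta(1)$.

(ii) The initial law $\nu$ is the Bernoulli$(\rho)$ product measure conditioned on $\eta(0)=1$. The particle at the origin is tagged, and it moves only by jumping to an empty neighbouring site.

The simple exclusion process is the case $r\equiv1/2$.

Put $\zeta_t=\tau_{X_t}\eta_t$. Then $\omega_t=(X_t,\zeta_t)$ is a Markov process on $\mathbb Z\times\{\zeta:\zeta(0)=1\}$. For $\omega=(x,\zeta)$ and $b\in\mathbb Z$, let $\omega^b$ be the state after an exchange across the bond $\{x+b,x+b+1\}$. Only the moves $b=-1,0$ can change $x$. With $r_b=r(\tau_b\zeta)$ and $\nabla_bF(\omega)=F(\omega^b)-F(\omega)$, the generator is

$$\mathcal AF=\sum_b r_b\nabla_bF .$$

The process is reversible with respect to the infinite measure $m=\text{counting}\otimes\nu$. Its Dirichlet form is

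$$\mathcal E(F)=\frac12\sum_b\int r_b|\nabla_bF|^2\,dm .$$

We write $P_t$ for its semigroup, and $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $L^2(m)$. Functions of $x$ alone are regarded as functions of $\omega$, and $\mathbf 1_y$ is the indicator of $\{x=y\}$. Thus the initial law under $\mathbb P$ is $\mathbf 1_0\,m$. The operator $D$ commutes with $P_t$ and with each $\nabla_b$. Under $\mathbb P$ the process $\zeta_t$ is stationary, so $X$ has stationary increments.

**Remark 2.1.** Let $\mathcal C$ consist of the functions that vanish for large $|x|$ and depend on finitely many coordinates of $\zeta$. The moves $b\ne-1,0$ generate a finite-range particle system, for which cylinder functions are a core in $L^2(\nu)$ [Liggett (1985), Theorem I.3.9 and Proposition IV.4.1]. The other two moves add a bounded symmetric operator. Hence $\mathcal C$ is a core for $\mathcal A$ in $L^2(m)$. By the spectral theorem, for $g\in L^2(m)$,

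$$\|g\|_{-1}^2:=\sup_{F\in\mathcal C}\frac{|\langle g,F\rangle|^2}{\mathcal E(F)}=\int_0^\infty\langle g,P_tg\rangle\,dt\in[0,\infty]. \tag{2.1}$$

To identify limits we need the invariance principle. Let $X^T(t)=T^{-1/4}X_{Tt}$.

**Assumption 2.** For some $\sigma>0$, $X^T\rightsquigarrow Z:=\sigma B$ in the Skorokhod space on $[0,1]$.

**Remark 2.2.** Assumption 2 holds for the simple exclusion process, with $\sigma$ as in (1.1), so for that process **all results below are unconditional**. Indeed, let $J$ be the current through the bond $\{0,1\}$ under the unconditioned Bernoulli measure. Peligrad and Sethuraman (2008), Corollary 3.5 and Proposition 4.2, prove that $T^{-1/4}J_{Tt}/\rho\rightsquigarrow\sigma B(t)$, and that $T^{-1/4}\sup_{t\le T}|X_t-J_t/\rho|\to0$ in probability. The second statement survives conditioning on $\eta(0)=1$. So does the first, because in the stirring construction a change of $\eta(0)$ alters $J$ by at most one. For nonconstant $r$, we do not prove Assumption 2 here.

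## 3. Local limit laws for the tagged particle

Let $p_t(x)=\mathbb P\{X_t=x\}$, and let $\varphi$ be the $N(0,\sigma^2)$ density.

**Theorem 3.1.** *Suppose Assumption 1 holds, and let $k\in\{0,1,2\}$.*

*(i) For $t\ge1$, we have $\sup_x|D^kp_t(x)|\le Ct^{-(k+1)/4}$ and $p_t(0)\ge ct^{-1/4}$.*

*(ii) If Assumption 2 also holds, then as $t\to\infty$,*

$$\sup_{x\in\mathbb Z}\big|t^{(k+1)/4}D^kp_t(x)-\varphi^{(k)}(t^{-1/4}x)\big|\to0 .$$

Define $\ell_t(x)=\int_0^t\mathbf 1\{X_s=x\}\,ds$, extend it to real $x$ by linear interpolation, and put

$$\mathcal L_T(a,t)=T^{-3/4}\ell_{Tt}(T^{1/4}a).$$

Let $\mathcal L(a,t)$ be the jointly continuous local time of $Z$.

**Theorem 3.2.** *Suppose Assumptions 1 and 2 hold. For every $\beta\in(1/2,3/2)$,*

$$\mathcal L_T\rightsquigarrow\mathcal L\qquad\text{in } C([0,1];\mathcal H^\beta),$$

*jointly with $X^T\rightsquigarrow Z$.*

**Remark 3.1.** By Sobolev embedding, the convergence is uniform on $\mathbb R\times[0,1]$, which gives (1.2). It also holds in the spatial Hölder norm of every order less than one.

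For the next result, fix a real even function $\kappa$ such that $\hat\kappa$ is smooth, equals $1$ on $[-1,1]$, and vanishes outside $[-2,2]$. Put $\kappa_\varepsilon=\varepsilon^{-1}\kappa(\cdot/\varepsilon)$. The spatial derivative of the local time at the origin is defined by mollification:

$$\mathcal L'(0,t)=\lim_{\varepsilon\to0}\mathcal L'_\varepsilon(t),\qquad \mathcal L'_\varepsilon(t):=-\int_0^t\kappa_\varepsilon'(Z(s))\,ds. \tag{3.1}$$

We shall see in Section 7 that this limit exists in $L^1$, uniformly in $t$.

**Theorem 3.3.** *Suppose Assumptions 1 and 2 hold. The following limits hold in $C[0,1]$, each jointly with $X^T\rightsquigarrow Z$.*

*(i) If $f\in L^1(m)$, then*

$$T^{-3/4}\int_0^{Tt}f(\omega_s)\,ds\rightsquigarrow\Big(\int f\,dm\Big)\mathcal L(0,t).$$

*(ii) If $f:\mathbb Z\to\mathbb R$ satisfies $\sum(1+x^2)|f(x)|<\infty$ and $\sum f(x)=0$, then*

$$T^{-1/2}\int_0^{Tt}f(X_s)\,ds\rightsquigarrow\Big(\sum_x xf(x)\Big)\mathcal L'(0,t).$$

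*(iii) If $f\in L^2(m)$ is real and $\|f\|_{-1}<\infty$, then*

$$T^{-3/8}\int_0^{Tt}f(\omega_s)\,ds\rightsquigarrow\sqrt2\,\|f\|_{-1}\,W(\mathcal L(0,t)),$$

*where $W$ is a standard Brownian motion independent of $Z$. This applies to every $f$ in (ii) with $\sum xf(x)=0$, and then $\|f\|_{-1}>0$ unless $f=0$.*

**Remark 3.2.** Mixed Gaussian limits as in (iii) go back to Dobrushin (1955) for the simple random walk. Hu, Nualart and Xu (2014) obtained them for fractional Brownian motion. The derivative of the local time appears, for fractional Brownian motion with index below $1/3$, in Jaramillo, Nourdin and Peccati (2021) and Jaramillo, Nourdin, Nualart and Peccati (2023). The constant in (iii) depends on the microscopic dynamics at all times, through (2.1), so it cannot be read off from (1.1).

## 4. Outline of proof and auxiliary results

### 4.1. Outline of proof

To prove (1.3), we condition on the positions of all particles whose labels differ from that of the tagged particle by at least $n$. The tagged particle then retains fluctuations of order $\sqrt n$, which damp the frequency $\xi$ once $n\gg\xi^{-2}$. The enclosed particles relax in a time of order $n^2$. Telescoping over dyadic $n$ gives the time scale $\xi^{-4}$.

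Theorems 3.1 and 3.2 then follow by Fourier inversion; the second uses the method of Berman (1969). For Theorem 3.3, we subtract from $f$ a function whose integral along the path is understood, and bound the remainder by its norm $\|\cdot\|_{-1}$.

Duffy (2016) combines recentring, a telescoping martingale decomposition and Fourier bounds in this way for linear processes. There the conditioning is on past innovations, whereas here it is on distant particles. The use of spectral gaps on dyadic boxes to estimate additive functionals is familiar from Gonçalves and Jara (2013). The approximation by martingales is that of Kipnis and Varadhan (1986).

### 4.2. Key auxiliary results

Only Assumption 1 is needed for these results. Let $\psi_t(\xi)=\mathbb Ee^{i\xi X_t}$ and $q(\xi)=\int_0^\infty\psi_t(\xi)\,dt$.

**Proposition 4.1.** *The function $\psi_t(\xi)$ is nonnegative and nonincreasing in $t$, and $q(\xi)\le C\xi^{-4}$ for $0<|\xi|\le\pi$. Consequently,*

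$$\psi_t(\xi)\le 1\wedge\frac{C}{t\xi^4}\qquad(|\xi|\le\pi), \tag{4.1}$$

*and for $f\in\ell^2(\mathbb Z)$,*

$$\|f\|_{-1}^2=\frac1{2\pi}\int_{-\pi}^\pi|\hat f|^2q\,d\xi\le C\int_{-\pi}^{\pi}|\hat f(\xi)|^2\xi^{-4}\,d\xi. \tag{4.2}$$

**Remark 4.1.** Under Assumption 2, Fatou's lemma gives $\liminf_{\xi\to0}\xi^4q(\xi)\ge\int_0^\infty e^{-\sigma^2\sqrt t/2}dt>0$. The exponent $4$ is therefore sharp.

By reversibility, the law of $\omega_t$ under $\mathbb P$ is $h_t\,m$, where $h_t=P_t\mathbf 1_0\in[0,1]$.

**Proposition 4.2.** *(i) For $t\geq 0$,*

$$\|h_t\|^2\le C(1+t)^{-1/4},\qquad \sup_x\|h_t(x,\cdot)\|_{L^2(\nu)}^2\le C(1+t)^{-1/2}.$$

*(ii) For real $g\in L^2(m)$ and $T\ge1$,*

$$\mathbb E\sup_{t\le T}\Big|\int_0^tg(\omega_s)\,ds\Big|\le CT^{3/8}\|g\|_{-1}.$$

*(iii) For $g\in L^1(m)$ and $T\ge1$,*

$$\mathbb E\Big(\int_0^T|g(\omega_s)|\,ds\Big)^{1/2}\le CT^{3/8}\|g\|_{L^1(m)}^{1/2}.$$

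We also use two elementary facts.

**Lemma 4.1.** *(i) If $a$ is a square summable sequence, indexed by $\mathbb Z$, in a Hilbert space, then $\sup_x|a(x)|^2\le2\|a\|_{\ell^2}\|Da\|_{\ell^2}$.*

*(ii) If $g\in L^2(m)$ is real and $\|g\|_{-1}<\infty$, there are real $F_k\in\mathcal C$ such that $-\mathcal AF_k\to g$ both in $L^2(m)$ and in $\|\cdot\|_{-1}$. In particular, $\mathcal E(F_k)\to\|g\|_{-1}^2$.*

## 5. An application to returns to the origin

Suppose Assumptions 1 and 2 hold. Let $N_t$ count the jumps of the tagged particle into the origin up to time $t$. Its compensator is $\int_0^tf(\omega_s)\,ds$, where

$$f=\mathbf 1_{-1}\,r_0\,(1-\zeta(1))+\mathbf 1_{1}\,r_{-1}\,(1-\zeta(-1)).$$

Here $\int f\,dm=2\bar r(1-\rho)$, where $\bar r$ is the mean of $r$ under the Bernoulli measure. By Theorem 3.1(i), the compensated process has variance $O(T^{3/4})$ at time $T$. Doob's inequality and Theorem 3.3(i) therefore give

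$$T^{-3/4}N_{Tt}\rightsquigarrow2\bar r(1-\rho)\,\mathcal L(0,t).$$

For simple exclusion, the constant is $1-\rho$.

Theorem 3.2 gives the time spent at the most visited site:

$$T^{-3/4}\max_x\ell_T(x)\rightsquigarrow\max_a\mathcal L(a,1).$$

Finally, Theorem 3.3 shows that $\ell_T(1)-\ell_T(0)$ has order $T^{1/2}$, while $\ell_T(1)-2\ell_T(0)+\ell_T(-1)$ has order $T^{3/8}$. For the simple random walk, both have order $T^{1/4}$.

## 6. Proofs of Theorems 3.1 and 3.2

**Proof of Theorem 3.1.** By Fourier inversion and the substitution $\xi=ut^{-1/4}$,

$$t^{(k+1)/4}D^kp_t(x)=\frac1{2\pi}\int_{|u|\le\pi t^{1/4}}e^{-iux t^{-1/4}}\big[t^{1/4}(e^{-iut^{-1/4}}-1)\big]^k\,\psi_t(ut^{-1/4})\,du.$$

By (4.1), the integrand is dominated by $|u|^k(1\wedge Cu^{-4})$, which is integrable for $k\le2$. This proves the upper bounds in (i). Under Assumption 2, $\psi_t(ut^{-1/4})\to e^{-\sigma^2u^2/2}$. Dominated convergence then gives (ii), uniformly in $x$.

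For the lower bound, consider

$$G(\lambda):=\int_0^\infty e^{-\lambda t}p_t(0)\,dt=\sup_{F\in\mathcal C\text{ real}}\big\{2\langle\mathbf 1_0,F\rangle-\lambda\|F\|^2-\mathcal E(F)\big\}.$$

For simple exclusion, (ii) gives $G(\lambda)\ge c\lambda^{-3/4}$ for $\lambda\le1$. For general $r$, the form $\mathcal E$ is at most a constant times that of simple exclusion, so the same bound holds. Since $p_t(0)$ is nonincreasing, the upper bound in (i) gives

$$c\lambda^{-3/4}\le G(\lambda)\le Ct^{3/4}+p_t(0)/\lambda.$$

Take $\lambda=\varepsilon/t$, with $\varepsilon$ a sufficiently small constant. ∎

**Proof of Theorem 3.2.** Linear interpolation multiplies the Fourier transform by $K(\xi)=4\sin^2(\xi/2)/\xi^2$. Therefore

$$\hat{\mathcal L}_T(u,t)=K(uT^{-1/4})\int_0^te^{iuX^T(s)}\,ds. \tag{6.1}$$

Since $X$ has stationary increments and $\psi\ge0$, for $t<t'$ we have

$$\mathbb E\Big|\int_t^{t'}e^{i\xi X_s}ds\Big|^2\le2(t'-t)\,q(\xi).$$

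The function $q$ is $2\pi$-periodic, so Proposition 4.1 gives $K(\xi)^2q(\xi)\le C\xi^{-4}$ for every $\xi\notin2\pi\mathbb Z$. As $K$ vanishes at the nonzero points of $2\pi\mathbb Z$, it follows that for all $u\neq0$,

$$\mathbb E|\hat{\mathcal L}_T(u,t')-\hat{\mathcal L}_T(u,t)|^2\le (t'-t)^2\wedge C(t'-t)u^{-4}.$$

Expand $t$ in base two, and bound the largest of the $2^j$ dyadic increments at level $j$ by their $\ell^2$ norm. For $|u|\ge2$ this yields

$$\Big(\mathbb E\sup_{t\le1}|\hat{\mathcal L}_T(u,t)|^2\Big)^{1/2}\le\sum_{j\ge0}\big(2^{-j/2}\wedge Cu^{-2}\big)\le Cu^{-2}\log|u|. \tag{6.2}$$

The same argument applies to $\hat{\mathcal L}(u,t)=\int_0^te^{iuZ(s)}ds$, because $\int_0^\infty e^{-\sigma^2u^2\sqrt s/2}ds=Cu^{-4}$. Since $\beta<3/2$,

$$\lim_{A\to\infty}\ \sup_{T\geq1}\ \mathbb E\sup_{t\le1}\int_{|u|>A}(1+u^2)^\beta\big(|\hat{\mathcal L}_T(u,t)|^2+|\hat{\mathcal L}(u,t)|^2\big)\,du=0 .$$

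For fixed $A$, we have $K(uT^{-1/4})\to1$ uniformly on $|u|\le A$. By (6.1), Assumption 2 and the continuous mapping theorem, the part of $\mathcal L_T$ with frequencies $|u|\le A$ converges to that of $\mathcal L$, jointly with $X^T$. The converging together theorem [Billingsley (1999), Theorem 3.2] completes the proof. ∎

## 7. Proof of Theorem 3.3

### 7.1. Part (i)

Let $\mathcal N$ be the set of $g\in L^1(m)$ such that

$$T^{-3/4}\sup_{t\le T}\Big|\int_0^tg(\omega_s)\,ds\Big|\to0\quad\text{in probability}.$$

By Theorem 3.2, it suffices to show that $\mathcal N$ contains every $g$ with $\int g\,dm=0$. Indeed, we may then take $g=f-(\int f\,dm)\mathbf 1_0$.

By Proposition 4.2(iii), $\mathcal N$ is a closed subspace of $L^1(m)$. It contains each $\mathbf 1_x-\mathbf 1_0$, by the equicontinuity in Theorem 3.2. It remains to treat $\mathbf 1_x\phi(\zeta)$, where $\phi$ is a cylinder function with $\int\phi\,d\nu=0$.

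Take $n$ so large that $\phi$ depends only on the sites of $[-n,n]$. Let $\phi_n$ be its conditional expectation given the numbers of particles in $[-n,-1]$ and in $[1,n]$. The law of large numbers gives $\phi_n\to0$ in $L^1(\nu)$.

Exchanges inside these two intervals leave $x$ fixed. Given the two particle numbers and the configuration outside, they form a finite irreducible chain. Its Poincaré inequality gives

$$|\langle\mathbf 1_x(\phi-\phi_n),F\rangle|\le C_n\,\mathcal E(F)^{1/2}.$$

By Proposition 4.2(ii), $\mathbf 1_x(\phi-\phi_n)\in\mathcal N$. Letting $n\to\infty$ gives $\mathbf 1_x\phi\in\mathcal N$. ∎

### 7.2. Part (ii)

Put $\mu=\sum xf(x)$, so that $\hat f(\xi)=i\mu\xi+O(\xi^2)$. For $\varepsilon T^{1/4}\ge1$, define

$$g_{T,\varepsilon}(x)=-T^{-1/2}\kappa_\varepsilon'(T^{-1/4}x).$$

By Poisson summation, $\hat g_{T,\varepsilon}(\xi)=i\xi\,\hat\kappa(\varepsilon T^{1/4}\xi)$ on $[-\pi,\pi]$. Hence

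$$|\hat f(\xi)-\mu\hat g_{T,\varepsilon}(\xi)|\le C\xi^2+C|\xi|\,\mathbf 1\{|\xi|\ge(\varepsilon T^{1/4})^{-1}\}.$$

By (4.2), $\|f-\mu g_{T,\varepsilon}\|_{-1}^2\le C(1+\varepsilon T^{1/4})$. Proposition 4.2(ii) now gives

$$\mathbb E\sup_{t\le1}\Big|T^{-1/2}\int_0^{Tt}f(X_s)\,ds+\mu\int_0^t\kappa_\varepsilon'(X^T(s))\,ds\Big|\le C\big(T^{-1/8}+\varepsilon^{1/2}\big). \tag{7.1}$$

For fixed $\varepsilon$, Assumption 2 shows that $-\int_0^t\kappa'_\varepsilon(X^T(s))\,ds\rightsquigarrow\mathcal L_\varepsilon'(t)$, jointly with $X^T$.

Apply (7.1) to $f=\mathbf 1_1-\mathbf 1_0$, with two values $\varepsilon'<\varepsilon$, and let $T\to\infty$. This gives

$$\mathbb E\sup_{t\le1}|\mathcal L'_\varepsilon(t)-\mathcal L'_{\varepsilon'}(t)|\le C\varepsilon^{1/2},$$

so the limit (3.1) exists. Part (ii) follows from (7.1) and the converging together theorem. ∎

### 7.3. Part (iii)

The last sentence of (iii) follows from $|\hat f(\xi)|\le C\xi^2$, together with (4.2) and (2.1).

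By Lemma 4.1(ii) and Proposition 4.2(ii), it suffices to prove the convergence when $f=-\mathcal AF$ for a real $F\in\mathcal C$. In this case $\|f\|_{-1}^2=\mathcal E(F)$. Moreover, $\int_0^tf(\omega_s)\,ds$ differs by a bounded amount from the martingale

$$M_t=F(\omega_t)-F(\omega_0)-\int_0^t\mathcal AF(\omega_s)\,ds .$$

Its predictable quadratic variation is $\langle M\rangle_t=\int_0^t\Gamma(\omega_s)\,ds$, where $\Gamma=\sum_br_b(\nabla_bF)^2$ and $\int\Gamma\,dm=2\mathcal E(F)$. There is an $R$ such that $\nabla_bF(x,\zeta)=0$ unless $|b|\le R$ and $|x|\le R$.

Put $M^T(t)=T^{-3/8}M_{Tt}$ and $V^T(t)=T^{-3/4}\langle M\rangle_{Tt}$. By part (i),

$$(X^T,V^T)\rightsquigarrow(Z,V),\qquad V(t)=2\mathcal E(F)\,\mathcal L(0,t).$$

The jumps of $M^T$ are $O(T^{-3/8})$. Thus $M^T$ is tight, with continuous limit points [Jacod and Shiryaev (2003), Theorem VI.4.13 and Proposition VI.3.26]. Let $(Z,V,M^\infty)$ be a joint limit point. We must show that, for every real step function $\theta$ on $[0,1]$,

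$$\mathbb E\Big[\exp\Big(i\int_0^1\theta\,dM^\infty\Big)\,\Big|\,Z\Big]=\exp\Big(-\frac12\int_0^1\theta^2\,dV\Big). \tag{7.2}$$

*Step 1: an exponential martingale.* Fix $A>0$, and let $\tau=T\wedge\inf\{s:\langle M\rangle_s\ge AT^{3/4}\}$. Put $\delta_b=T^{-3/8}\theta(s/T)\nabla_bF(\omega_s)$, and define

$$U_t=\exp\Big(iT^{-3/8}\int_0^{t\wedge\tau}\theta(s/T)\,dM_s-\int_0^{t\wedge\tau}\sum_br_b\,(e^{i\delta_b}-1-i\delta_b)\,ds\Big).$$

This is a martingale, bounded by $\exp(A\|\theta\|_\infty^2/2)$. For $v\in\mathcal C$, the product rule shows that the following is also a martingale:

$$U_tv(\omega_t)-\int_0^tU_s\Big[\mathcal Av+\mathbf 1\{s\le\tau\}\sum_{|b|\le R}r_b(e^{i\delta_b}-1)\nabla_bv\Big](\omega_s)\,ds. \tag{7.3}$$

This extends to every $v$ in the domain of $\mathcal A$. Indeed, $\mathcal C$ is a core, each $\nabla_b$ is bounded on $L^2(m)$, and the law of $\omega_s$ is at most $m$.

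*Step 2: testing against the path.* Take $0=t_0<t_1<\dots<t_k=1$ and $g_1,\dots,g_k\in C_c^1(\mathbb R)$ with $|g_j|\le1$. Let $G=\prod_jg_j(X^T(t_j))$. We claim that

$$|\mathbb E[U_TG]-\mathbb EG|\le CT^{-1/8}. \tag{7.4}$$

Define $w_k=g_k(T^{-1/4}x)$ and, recursively,

$$w_j=g_j(T^{-1/4}x)\,P_{T(t_{j+1}-t_j)}w_{j+1}.$$

We have $|w_j|\le1$, and $D$ commutes with $P_t$. By backward induction,

$$\|w_j\|\le CT^{1/8},\qquad\|Dw_j\|\le CT^{-1/8}. \tag{7.5}$$

For $s\in I_j:=[Tt_{j-1},Tt_j]$, put $v_s=P_{Tt_j-s}w_j$. The conditional expectation of $G$ given the past at time $s$ is $v_s(\omega_s)\prod_{i<j}g_i(X^T(t_i))$.

Apply (7.3) to $v_s$, which satisfies $\partial_sv_s=-\mathcal Av_s$, and sum over $j$. Since $|e^{i\delta_b}-1|\le CT^{-3/8}\mathbf 1\{|X_s|\le R\}$, we obtain

$$|\mathbb E[U_TG]-\mathbb EG|\le CT^{-3/8}\sum_j\sum_{|x|\le R}\int_{I_j}\|h_s(x,\cdot)\|_{L^2(\nu)}\,e_s(x)^{1/2}\,ds, \tag{7.6}$$

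where

$$e_s(x)=\sum_b\int r_b|\nabla_bv_s(x,\zeta)|^2\,\nu(d\zeta).$$

To bound this energy at a single site, regard

$$a(x)=\big(r_b^{1/2}\nabla_bP_sw_j(x,\zeta)\big)_{s>0,\,b,\,\zeta}$$

as an element of $L^2(ds\otimes\text{counting}\otimes\nu)$. Then

$$\|a\|_{\ell^2}^2=2\int_0^\infty\mathcal E(P_sw_j)\,ds\le\|w_j\|^2,$$

and in the same way $\|Da\|_{\ell^2}\le\|Dw_j\|$. Lemma 4.1(i) and (7.5) give

$$\sup_x\int_{I_j}e_s(x)\,ds\le2\|w_j\|\,\|Dw_j\|\le C.$$

By Proposition 4.2(i), $\int_0^T\|h_s(x,\cdot)\|_{L^2(\nu)}^2\,ds\le CT^{1/2}$. The Cauchy–Schwarz inequality therefore bounds (7.6) by $CT^{-3/8}T^{1/4}$. This proves (7.4).

*Step 3: passage to the limit.* Pass to a further subsequence along which the bounded variable $U_T$ also converges jointly, to $U^\infty$ say. The products in Step 2 determine the law of $Z$, so (7.4) gives $\mathbb E[U^\infty\mid Z]=1$.

On $\{V^T(1)<A\}$, Taylor's formula gives

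$$U_T=\exp\Big(i\int_0^1\theta\,dM^T+\frac12\int_0^1\theta^2\,dV^T+O(T^{-3/8})\Big).$$

Hence, on $\{V(1)<A\}$,

$$U^\infty=\exp\Big(i\int_0^1\theta\,dM^\infty+\frac12\int_0^1\theta^2\,dV\Big).$$

Since $V$ is a function of $Z$, this proves (7.2) on that event. Let $A\to\infty$. ∎

## 8. Controlling the centred functionals

### 8.1. The martingale decomposition

Label the particle positions as $\dots<Y_{-1}<Y_0=x<Y_1<\cdots$, and let $\gamma_j=Y_{j+1}-Y_j-1$. Under $\nu$, the gaps $\gamma_j$ are independent, with $\nu\{\gamma_j=k\}=\rho(1-\rho)^k$ for $k\ge0$. For $n\ge1$, put

$$S_n=\sum_{j=-n}^{-1}\gamma_j,\qquad K_n=\sum_{j=-n}^{n-1}\gamma_j,\qquad R_n=K_n+2n-1 .$$

Thus $R_n$ is the number of sites strictly between $Y_{-n}$ and $Y_n$.

Let $\Pi_n$ be conditional expectation under $m$ given $(Y_j)_{|j|\ge n}$, and let $\Pi_0$ be the identity. The $m$-weight of $(Y_{-n},\dots,Y_n)$ is $\rho^{2n}(1-\rho)^{K_n}$, which depends only on its endpoints. So $\Pi_n$ averages uniformly over all placements of the $2n-1$ inner particles on these $R_n$ sites, with the middle particle tagged. The $\Pi_n$ form a decreasing sequence of orthogonal projections on $L^2(m)$.

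**Lemma 8.1.** *If $n\ge1$, $g\in L^2(m)$ and $\Pi_ng=0$, then $\|g\|_{-1}\le C\|R_ng\|$.*

*Proof.* Under the uniform law on configurations of $k$ particles on $\{1,\dots,R\}$, every function $\Phi$ satisfies

$$\operatorname{Var}\Phi\le CR^2\sum_{z=1}^{R-1}\mathbb E|\Phi(\eta^{z,z+1})-\Phi(\eta)|^2,$$

with $C$ independent of $k$ and $R$. This is the spectral gap bound for exclusion on a segment [Quastel (1992); see also Caputo, Liggett and Richthammer (2010)].

Apply it conditionally on $(Y_j)_{|j|\ge n}$. Each exchange inside the segment is one of the moves $\omega\to\omega^b$, and $r$ is bounded below. Hence, for $F\in\mathcal C$,

$$\|R_n^{-1}(F-\Pi_nF)\|^2\le C\mathcal E(F).$$

Since $\langle g,F\rangle=\langle R_ng,\,R_n^{-1}(F-\Pi_nF)\rangle$, the lemma follows. ∎

For $n\geq1$ we have $x=Y_{-n}+n+S_n$. Therefore

$$\Pi_ne^{-i\xi x}=e^{-i\xi x}\chi_n(\xi,\zeta),\qquad\chi_n(\xi,\zeta)=e^{i\xi S_n}\,\nu\big(e^{-i\xi S_n}\mid K_n\big). \tag{8.1}$$

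We set $\chi_0=1$.

**Lemma 8.2.** *For $n\ge0$ and $|\xi|\le\pi$, we have $\int|\chi_n|^4\,d\nu\le Ce^{-cn\xi^2}$.*

*Proof.* Let $n\ge1$. Given $K_n$, the $2n$ gaps are uniformly distributed over the nonnegative integer vectors with sum $K_n$. So $S_n$ is a Binomial$(K_n,\Theta)$ mixture, where $\Theta$ has the Beta$(n,n)$ law.

The variable $\Theta$ is distributed as the median of $2n-1$ independent uniform variables. By Hoeffding's inequality, it lies outside $[1/4,3/4]$ with probability at most $Ce^{-cn}$. For $\Theta$ in that interval,

$$|1-\Theta+\Theta e^{i\xi}|^2=1-4\Theta(1-\Theta)\sin^2(\xi/2)\le e^{-c\xi^2}.$$

Thus $|\chi_n|\le e^{-cK_n\xi^2}+Ce^{-cn}$. Finally, each gap is nonzero with probability $1-\rho$, so

$$\int e^{-cK_n\xi^2}d\nu\le\big(1-(1-\rho)(1-e^{-c\xi^2})\big)^{2n}\le e^{-c'n\xi^2}$$

for some $c'>0$. ∎

### 8.2. Proofs of the auxiliary results

**Proof of Proposition 4.1.** We have $p_t(y-x)=\langle\mathbf 1_x,P_t\mathbf 1_y\rangle$. By reversibility, $p_t$ is even. Hence, for $f\in\ell^2(\mathbb Z)$,

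$$\langle f,P_tf\rangle=\frac1{2\pi}\int_{-\pi}^\pi|\hat f(\xi)|^2\psi_t(\xi)\,d\xi. \tag{8.2}$$

The left side is nonnegative and nonincreasing in $t$, for every $f$. Since $\psi_t$ is continuous, it has the same two properties at each $\xi$. Integrating (8.2) over $t$ gives the equality in (4.2).

Fix $a\in(0,\pi]$ and a Borel set $A\subset\{a/2\le|\xi|\le a\}$, and define $f$ by $\hat f=\mathbf 1_A$. By (8.1),

$$\Pi_nf(x,\zeta)=\frac1{2\pi}\int_A e^{-i\xi x}\chi_n(\xi,\zeta)\,d\xi. \tag{8.3}$$

Plancherel's identity in $x$ and Lemma 8.2 show that $\Pi_nf\to0$ in $L^2(m)$. With $n_0=0$ and $n_j=2^{j-1}$ for $j\ge1$, we thus have the reverse martingale decomposition

$$f=\sum_{j\ge0}d_j,\qquad d_j=(\Pi_{n_j}-\Pi_{n_{j+1}})f,\qquad\Pi_{n_{j+1}}d_j=0 .$$

The weight $R_n$ depends only on $\zeta$, and $\int R_n^4\,d\nu\le Cn^4$. Use (8.3), Plancherel's identity, the Cauchy–Schwarz inequality and Lemma 8.2, in that order:

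$$\|R_{n_{j+1}}d_j\|^2=\frac1{2\pi}\int_A\int R_{n_{j+1}}^2\,|\chi_{n_j}-\chi_{n_{j+1}}|^2\,d\nu\,d\xi\le C\,|A|\,4^je^{-c2^ja^2}.$$

By its variational definition, $\|\cdot\|_{-1}$ is subadditive over series that converge in $L^2(m)$. Lemma 8.1 therefore gives

$$\Big(\frac1{2\pi}\int_Aq\,d\xi\Big)^{1/2}=\|f\|_{-1}\le C|A|^{1/2}\sum_{j\ge0}2^je^{-c2^ja^2}\le C|A|^{1/2}a^{-2}.$$

Since $a$ and $A$ are arbitrary, $q(\xi)\le C\xi^{-4}$ almost everywhere. The bound holds everywhere, because $q$ is an increasing limit of continuous functions. This proves the inequality in (4.2). Monotonicity gives $t\psi_t\le q$, and so (4.1). ∎

**Proof of Lemma 4.1.** For (i), write $|a(x)|^2=\sum_{y<x}(|a(y+1)|^2-|a(y)|^2)$ and use the Cauchy–Schwarz inequality.

For (ii), let $F_\lambda=(\lambda-\mathcal A)^{-1}g$. By the spectral theorem, $g+\mathcal AF_\lambda=\lambda F_\lambda$ tends to zero in both norms as $\lambda\to0$. Now approximate $F_\lambda$ in graph norm by elements of $\mathcal C$, and use $\|\mathcal AF\|_{-1}^2=\mathcal E(F)$. ∎

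**Proof of Proposition 4.2.** (i) By (8.2) and (4.1),

$$\|h_t\|^2=\frac1{2\pi}\int_{-\pi}^\pi\psi_{2t}\,d\xi\le C(1+t)^{-1/4},\qquad\|Dh_t\|^2\le\frac1{2\pi}\int_{-\pi}^\pi\xi^2\psi_{2t}\,d\xi\le C(1+t)^{-3/4}.$$

Apply Lemma 4.1(i) to the sequence $x\mapsto h_t(x,\cdot)$ in $L^2(\nu)$.

(ii) Let $\mathbb E_m$ denote integration over paths started from $m$. We first record the Kipnis–Varadhan inequality

$$\mathbb E_m\sup_{t\le S}\Big|\int_0^tg(\omega_s)\,ds\Big|^2\le CS\|g\|_{-1}^2. \tag{8.4}$$

Its proof by forward and backward martingales [Lyons and Zheng (1988)] does not require $m$ to be finite. To see this, let $g=-\mathcal AF$ with $F\in\mathcal C$. Let $M$ be the martingale of Section 7.3, and let $M^*$ be the same martingale for the path reversed on $[0,S]$. At continuity times $t$,

$$2\int_0^tg(\omega_s)\,ds=M_t+M^*_S-M^*_{S-t}.$$

Both martingales have second moment $2S\mathcal E(F)=2S\|g\|_{-1}^2$ at time $S$. Doob's inequality, applied conditionally on the starting point of each, proves (8.4) for such $g$. Lemma 4.1(ii) extends it to every $g$.

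Now let $Y\ge0$ be a functional of the path. By the Markov property and part (i),

$$\mathbb E\,Y(\omega_{s+\cdot})=\mathbb E_m[h_s(\omega_0)Y]\le C(1+s)^{-1/8}\,(\mathbb E_mY^2)^{1/2}. \tag{8.5}$$

Cover $[0,T]$ by $[0,1]$ and the intervals $[2^{j-1},2^j]$ with $2^{j-1}<T$. Applying (8.5) and (8.4) on each interval bounds the expectation in (ii) by

$$C\sum_{j:\,2^{j}\le 2T}2^{-j/8}\,2^{j/2}\,\|g\|_{-1}\le CT^{3/8}\|g\|_{-1}.$$

(iii) Use the same intervals and the subadditivity of the square root. Apply (8.5) to $Y=(\int_0^S|g(\omega_s)|\,ds)^{1/2}$, for which $\mathbb E_mY^2=S\|g\|_{L^1(m)}$. The resulting sum is the same as in (ii). ∎
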